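\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Eell}{\mathcal{E}^{\mathrm{ell}}}
\newcommand{\Epar}{\mathcal{E}^{\mathrm{par}}}
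\newcommand{\Lap}{\Delta_{\mathrm{hyp}}}
\newcommand{\dist}{d_{\mathrm{hyp}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Kronecker limit type formulas and finite generation]{Kronecker limit type formulas for elliptic Eisenstein series of finitely generated Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\PSL_2(\RR)$ be a Fuchsian group. For cofinite $\Gamma$, von Pippich proved a Kronecker limit type formula at $s=0$ for the elliptic Eisenstein series of $\Gamma$. We extend her formula to every non-elementary finitely generated $\Gamma$, with cusps, funnels and torsion allowed, and from $s=0$ to all non-positive even integers. The constant terms are rational multiples of the inverse Euler characteristic, and the limit functions are characterized completely. We then show that finite generation cannot be dropped. Every infinitely generated $\Gamma$ has a free factor and, if it is torsion-free, also a subgroup of index two, whose elliptic Eisenstein series has no meromorphic continuation to any half-plane containing $s=0$.
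\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elliptic Eisenstein series}
Kronecker's limit formula identifies the derivative at $s=0$ of the non-holomorphic Eisenstein series for $\PSL_2(\ZZ)$ with $\log(|\Delta(z)|^{1/6}\Im(z))$. Jorgenson and Kramer \cite{JK} considered an analogous series in which the cusp is replaced by a point $w$ of the upper half-plane $\HH$. For any Fuchsian group $\Gamma$, for $z\in\HH\setminus\Gamma w$ and $\Re(s)>1$, we write this \emph{elliptic Eisenstein series} as
\[
\Eell(z,w,s):=\sum_{\gamma\in\Gamma}\sinh\bigl(\dist(z,\gamma w)\bigr)^{-s}.
\]
It is $n_w$ times the series $\Eell_w(z,s)$ of \cite{vP}, where $n_w$ is the order of the stabilizer of $w$.

Suppose that $M=\Gamma\backslash\HH$ has finite volume. Then von Pippich \cite[Theorems 4.3 and 5.2]{vP} continued the series to the whole $s$-plane and proved that
\begin{multline}\label{old}
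\Eell(z,w,s)-\frac{2^s\sqrt{\pi}\,\Gamma(s-\frac12)}{\Gamma(s)}\sum_{k=1}^{p_\Gamma}\Epar_k(w,1-s)\,\Epar_k(z,s)\\
=-C-\log\bigl(|H_w(z)|\Im(z)^{C}\Im(w)^{C}\bigr)\cdot s+O(s^2).
\end{multline}
Here the $\Epar_k$ are the parabolic Eisenstein series, $C=2\pi/\vol(M)$, and $H_w$ is a holomorphic form of weight $2C$ whose zeros are the points of $\Gamma w$.

\subsection{Related work}
Jorgenson, von Pippich and Smajlovi\'c \cite{JPS} studied $H_w$ in the cusps and used it to factorize modular forms. For averaged series on $\Gamma_0(N)$, the limit function is expressed by Borcherds products in \cite{PSV}. Analogues on compact K\"ahler varieties and in higher-dimensional hyperbolic space are treated in \cite{CJS} and \cite{Kle}.

In infinite volume, it is known that series of this type can be continued by means of the resolvent; see \cite[Theorem 7.3]{GM}, and \cite{Fal} for hyperbolic Eisenstein series. Dang and Rivi\`ere \cite{DR} showed that on a closed negatively curved surface the related series $\sum_\gamma e^{-s\,d(z,\gamma w)}$ takes the value $1/\chi$ at $s=0$, where $\chi$ is the Euler characteristic. Chaubet \cite{Cha} extended this to compact surfaces with geodesic boundary. For smooth convex cocompact hyperbolic surfaces, Guillarmou, Hilgert and Weich \cite{GHW} determined the resonant states at the non-positive integers. These last three results bear on the constant term of our formulas when $\Gamma$ has neither cusps nor torsion. Our main concern is the next term, which is the Kronecker limit function.

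\subsection{Kronecker limit type formulas}
Let $\Gamma$ be any non-elementary finitely generated Fuchsian group. Let $\chi<0$ be the orbifold Euler characteristic of $M$, and put $C=-1/\chi$. We show that the scattering matrix $\Phi(s)$ between the cusps is invertible, even if $M$ has funnels. With $\Epar$ the column vector of the $\Epar_k$, we can therefore set
\begin{equation}\label{defJ}
J_s(z,w):=\frac{1}{2s-1}\,\Epar(z,s)^{t}\,\Phi(s)^{-1}\,\Epar(w,s).
\end{equation}
If there are no cusps, then $J_s=0$. Our main result, Theorems \ref{thm0} and \ref{thmn}, states that for every integer $n\geq0$,
\begin{multline}\label{new}
\Eell(z,w,s)-\sum_{k=0}^{n}a_k(s)J_{s+2k}(z,w)\\
=-b_{n,0}\,C+\Bigl(b_{n,0}\bigl(\cK(z,w)+h_nC\bigr)+\sum_{l=1}^{n}b_{n,l}\,\cN_{2l}(z,w)\Bigr)(s+2n)+O\bigl((s+2n)^2\bigr),
\end{multline}
where
\begin{equation}\label{defK}
\cK(z,w)=-\log\bigl(|H_w(z)|\Im(z)^{C}\Im(w)^{C}\bigr).
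\end{equation}
The $a_k(s)$ are explicit quotients of gamma functions, and $b_{n,l}$ and $h_n$ are explicit rational numbers. The function $H_w$ is again a holomorphic form of weight $2C$ vanishing on $\Gamma w$. It now extends across the ideal boundary of $M$, with locally constant argument there. The $\cN_{m}$ are higher Green's functions with a boundary condition of Neumann type. For cofinite $\Gamma$ and $n=0$, formula \eqref{new} is \eqref{old}.

The proof of \eqref{old} reads off the constant term from the constant eigenfunction in a spectral expansion. This eigenfunction is not available in infinite volume. We use instead a uniqueness theorem for eigenfunctions, together with Green's formula.

\subsection{Infinitely generated groups}
One would like to have no hypothesis on $\Gamma$ at all. Theorem \ref{thminf} shows that this is impossible, and that the failure occurs inside every infinitely generated group. Thus a Fuchsian group is finitely generated if and only if the elliptic Eisenstein series of all its free factors continue to a half-plane containing $s=0$. For a torsion-free group, the subgroups of index at most two can be used instead of the free factors. The point $s=0$ is the exact threshold: there is an infinitely generated group whose series continues to $\Re(s)>0$ and has the imaginary axis as its natural boundary.

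\subsection{Outline of the article}
Section 2 collects notation and known results. Section 3 relates the elliptic Eisenstein series to the automorphic Green's function, and section 4 studies the latter at the non-positive integers. Section 5 contains the limit formulas, and section 6 two examples. Section 7 treats infinitely generated groups and is independent of sections 4 to 6.

\section{Background material}

\subsection{Basic notation}\label{notation}
We write $z=x+iy$ and $\Lap=-y^2(\partial_x^2+\partial_y^2)$. The hyperbolic area and line elements are $d\mu$ and $ds_{\mathrm{hyp}}$. We use the Pochhammer symbol $(s)_k=\Gamma(s+k)/\Gamma(s)$.

Let $\Gamma$ be non-elementary and finitely generated (see \cite[Chapter 2]{Bor}, \cite[Section 3]{DFP}). After a conjugation, $\infty$ is a limit point of $\Gamma$. The complement of the limit set in $\RR$ is the \emph{free boundary}; it is empty exactly when $\Gamma$ is cofinite. The convex core of $M$ has area $-2\pi\chi$. It contains finitely many cusps, with scaling matrices $\sigma_1,\dots,\sigma_{p_\Gamma}$, and its complement consists of finitely many funnels. After a further conjugation, a given funnel is the quotient of $\{z\in\HH\mid x>0\}$ by a dilation $z\mapsto e^{\ell}z$, and it abuts on the free interval $(0,\infty)$. In the coordinates
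\begin{equation}\label{fermi}
x=e^t\tanh(r),\qquad y=e^t/\cosh(r),
\end{equation}
its metric is $dr^2+\cosh(r)^2dt^2$.

Let $M_R$ be the closed $R$-neighbourhood of the convex core, so that $M_R=M$ in the cofinite case. Each funnel contributes $\ell\sinh(R)$ to the area of $M_R$ and $\ell\cosh(R)$ to the length of its boundary. Hence
\begin{equation}\label{GB}
\lim_{R\to\infty}\bigl(\length(\partial M_R)-\vol(M_R)\bigr)=2\pi\chi.
\end{equation}

\subsection{The automorphic Green's function}
For integers $k\geq0$ put
\begin{equation}\label{defa}
a_k(s):=\frac{2\pi\,(2s+4k-1)\,(\frac s2)_k\,\Gamma(s+k-\frac12)}{k!\,\Gamma(\frac s2)\,\Gamma(\frac{s+1}2+k)}.
\end{equation}
By the duplication formula,
\begin{equation}\label{a0}
a_0(s)=\frac{2^{s+1}\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)}=2\pi s\bigl(1-s\log2+O(s^2)\bigr).
\end{equation}
With $X=\cosh(\dist(z,w))$, the Green's function of $\HH$ is
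\begin{equation}\label{defg}
g_s(z,w)=a_0(s)^{-1}X^{-s}\,{}_2F_1\bigl(\tfrac s2,\tfrac{s+1}2;s+\tfrac12;X^{-2}\bigr);
\end{equation}
see \cite[Section 7]{vP}. For any Fuchsian group and $\Re(s)>1$, the series $G_s(z,w):=\sum_{\gamma\in\Gamma}g_s(z,\gamma w)$ converges absolutely, and it is bounded on sets at positive distance from $\Gamma w$. It is the symmetric kernel of the resolvent $(\Lap-s(1-s))^{-1}$ on $L^2(M)$. In particular,
\begin{equation}\label{delta}
\bigl(\Lap-s(1-s)\bigr)G_s(\cdot,w)=\sum_{\gamma\in\Gamma}\delta_{\gamma w}.
\end{equation}

The following theorem is classical for cofinite groups. For surfaces of infinite volume see \cite{GZ}, and for the general case, with torsion, the first main theorem of \cite{DFP}.

\begin{theorem}\label{resolvent}
If $\Gamma$ is finitely generated, the resolvent extends meromorphically to $s\in\CC$ as an operator $L^2_{\mathrm{cpt}}(M)\to L^2_{\mathrm{loc}}(M)$.
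\end{theorem}

By elliptic regularity, $G_s(z,w)$ is then a meromorphic family of smooth functions on $\{z\notin\Gamma w\}$. The same holds for $G_s(z,w)-n_wg_s(z,w)$ as a function of $z$ near $w$, and \eqref{delta} remains valid.

\subsection{Parabolic Eisenstein series}
Let $\Gamma$ be finitely generated, and let $\Gamma_k$ be the stabilizer of the $k$-th cusp. For $\Re(s)>1$ put $\Epar_k(z,s):=\sum_{\gamma\in\Gamma_k\backslash\Gamma}\Im(\sigma_k^{-1}\gamma z)^s$. The usual unfolding \cite[Chapters 3 and 5]{Iwa}, which does not use finiteness of the volume, gives the constant terms
\begin{align}
\int_0^1G_s(\sigma_kz,w)\,dx&=\frac{y^{1-s}}{2s-1}\,\Epar_k(w,s)\qquad\bigl(y>\sup_{\gamma}\Im(\sigma_k^{-1}\gamma w)\bigr),\label{ctG}\\
\int_0^1\Epar_j(\sigma_kz,s)\,dx&=\delta_{jk}\,y^s+\varphi_{jk}(s)\,y^{1-s}.\label{ctE}
\end{align}
The matrix $\Phi(s)=(\varphi_{jk}(s))$ is symmetric. By Theorem \ref{resolvent}, these formulas continue $\Epar_k$ and $\Phi$ meromorphically to $\CC$.

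\section{Meromorphic continuation}

In this section we compare the elliptic Eisenstein series with a finite sum of Green's functions. For cofinite $\Gamma$ and $n=0$, the following lemma is contained in \cite[Section 7]{vP}.

\begin{lemma}\label{expansion}
Let $\Gamma$ be any Fuchsian group, $z\notin\Gamma w$, and $n\geq0$. Then
\[
\Eell(z,w,s)-\sum_{k=0}^na_k(s)\,G_{s+2k}(z,w)
\]
extends meromorphically to $\Re(s)>-2n-1$, and it is $O((s+2n)^2)$ at $s=-2n$.
\end{lemma}

\begin{proof}
Let $\Re(s)>1$. By \eqref{defg}, there is a unique expansion
\begin{equation}\label{formal}
(X^2-1)^{-s/2}=\sum_{k=0}^\infty\tilde a_k(s)\,g_{s+2k}
\end{equation}
in the space of formal series $X^{-s}\CC[[X^{-2}]]$, and $\tilde a_0=a_0$. On functions of $X$ we have $\Lap=-\partial_X(X^2-1)\partial_X$. The operator $\Lap-s(1-s)$ therefore maps the left-hand side to $-s^2(X^2-1)^{-(s+2)/2}$. It multiplies $g_{s+2k}$ by $-2k(2s+2k-1)$. Hence
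\[
2k(2s+2k-1)\,\tilde a_k(s)=s^2\,\tilde a_{k-1}(s+2).
\]
The functions \eqref{defa} satisfy the same recursion, so $\tilde a_k=a_k$. Each power of $X$ in \eqref{formal} involves only finitely many $k$, so \eqref{formal} holds coefficientwise as an identity of meromorphic functions of $s$. It follows that
\[
(X^2-1)^{-s/2}-\sum_{k=0}^na_k(s)\,g_{s+2k}=X^{-s-2n-2}\,r_n(s,X^{-2}),
\]
where $r_n(s,T)$ is holomorphic in $|T|<1$ and meromorphic in $s$, with poles in a discrete set independent of $T$.

For $k>n$, the coefficients of $g_{s+2k}$ are regular at $s=-2n$, while $a_k(s)$ has a double zero there, coming from $(\frac s2)_k/\Gamma(\frac s2)$. So $r_n$ vanishes to second order at $s=-2n$. Now sum over $X=\cosh(\dist(z,\gamma w))$ for $\gamma\in\Gamma$. The numbers $X^{-2}$ stay in a compact subset of $[0,1)$, and $\sum_\gamma X^{-\sigma}$ converges for $\sigma>1$. This proves both assertions.
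\end{proof}

Together with Theorem \ref{resolvent}, this gives the continuation (compare \cite[Theorem 7.3]{GM}).

\begin{corollary}\label{continuation}
If $\Gamma$ is finitely generated and $z\notin\Gamma w$, then $\Eell(z,w,s)$ extends meromorphically to $\CC$.
\end{corollary}

\section{The Green's function at the non-positive integers}

In sections 4 and 5, the group $\Gamma$ is non-elementary and finitely generated, and $w\in\HH$ is fixed.

\begin{definition}
A function of $z$ is \emph{even} if, near each point $x_0$ of the free boundary, it is a convergent power series in $x-x_0$ and $y^2$.
\end{definition}

For a real M\"obius transformation $\sigma$, both $\Re(\sigma z)$ and $\Im(\sigma z)/y$ are rational functions of $x$ and $y^2$. So the condition that $y^{-s}u$ be even is not affected by conjugating $\Gamma$. It is empty if $\Gamma$ is cofinite.

The first lemma is essentially known (see \cite{Bor}, \cite{GHW}). We prove it because we need uniformity in $s$.

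\begin{lemma}\label{ends}
Let $u_s(z)$ be a linear combination of $G_s(z,w)$ and the $\Epar_k(z,s)$, with coefficients meromorphic in $s$. The following assertions hold locally uniformly for $s$ outside a discrete set.
\begin{itemize}
\item[(i)] The function $y^{-s}u_s$ is even.
\item[(ii)] In each cusp, $u_s$ minus its constant term decays exponentially, together with its derivatives.
\end{itemize}
If $(s-s_0)^pu_s$ is holomorphic at $s_0$, then its value at $s_0$ satisfies \emph{(i)} and \emph{(ii)} with $s=s_0$.
\end{lemma}

\begin{proof}
We may assume that $u_s$ is $G_s(\cdot,w)$ or $\Epar_k(\cdot,s)$.

(i) Normalize a funnel as in subsection \ref{notation}. Choose $0<\theta_1<\theta_2<\pi/2$ such that the sector $\arg z\leq\theta_2$ misses $\Gamma w$. Let $\eta$ be a smooth function of $\arg z$ which equals $1$ for $\arg z\leq\theta_1$ and $0$ for $\arg z\geq\theta_2$. The function $f_s:=(\Lap-s(1-s))(\eta u_s)$ is meromorphic in $s$, invariant under the dilation, and supported in $\theta_1\leq\arg z\leq\theta_2$.

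Let $\Re(s)>1$. Then $\eta u_s$ is bounded; for $\Epar_k$ this follows from \eqref{ctG}. A bounded eigenfunction on $\HH$ with eigenvalue $s(1-s)$ vanishes, because its spherical means are multiples of an unbounded spherical function. Therefore
\begin{equation}\label{images}
\eta(z)u_s(z)=\sum_{\nu\in\ZZ}\int_Kg_s(z,e^{\nu\ell}\zeta)f_s(\zeta)\,d\mu(\zeta),
\end{equation}
where $K=\{1\leq|\zeta|\leq e^\ell,\ \theta_1\leq\arg\zeta\leq\theta_2\}$. For $\tau>0$ we have
\[
\cosh\bigl(\dist(z,\tau\zeta)\bigr)^{-1}=\frac{2y\tau\Im(\zeta)}{x^2+y^2-2x\tau\Re(\zeta)+\tau^2|\zeta|^2}.
\]
Let $x_0>0$. For $(x,y^2)$ in a small complex neighbourhood of $(x_0,0)$, the real part of the denominator is $\gg(1+\tau)^2$, uniformly in $\zeta\in K$. By \eqref{defg}, the function $y^{-s}g_s(z,\tau\zeta)$ is thus holomorphic in $(x,y^2)$ on this neighbourhood, and meromorphic in $s$. It is $\tau^s$ times a holomorphic function of $\tau$ near $\tau=0$, and $\tau^{-s}$ times a holomorphic function of $1/\tau$ near $\tau=\infty$.

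Expand these holomorphic functions to order $N$. After multiplication by $y^{-s}$, each tail of \eqref{images} becomes a finite combination of geometric series with ratios $e^{-\ell(s+k)}$, $0\leq k<N$, plus a series which converges normally for $\Re(s)>-N$. As $N$ is arbitrary, (i) follows.

(ii) Let $c_\nu(y,s)$ be the $\nu$-th Fourier coefficient of $u_s$ in a cusp, $\nu\neq0$. For $\Re(s)>1$ it grows at most polynomially in $y$. So, for large $Y$ and $y\geq Y$,
\[
c_\nu(y,s)=c_\nu(Y,s)\,\frac{\sqrt y\,K_{s-1/2}(2\pi|\nu|y)}{\sqrt Y\,K_{s-1/2}(2\pi|\nu|Y)}.
\]
This identity persists under continuation. If $s$ is bounded and $Y$ is large enough, the quotient of Bessel functions is $O(e^{-2\pi|\nu|(y-Y)})$. This gives the decay, and interior elliptic estimates give that of the derivatives.

The last assertion follows from Cauchy's formula on a small circle around $s_0$.
\end{proof}

Next comes the uniqueness theorem on which the limit formulas rest. Without cusps and torsion, it corresponds to the description of the resonant states at the non-positive integers in \cite{GHW}. Our proof adapts the classical integration by parts from the theory of Eichler integrals (see, e.g., \cite{Ber}).

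\begin{proposition}\label{unique}
Let $m\geq0$ be an integer, and let $u$ be a smooth $\Gamma$-invariant function on $\HH$ with $\Lap u=-m(m+1)u$. Suppose that $u$ is bounded in the cusps and that $y^mu$ is even. Then $u$ is constant if $m=0$, and $u=0$ if $m\geq1$.
\end{proposition}

\begin{proof}
We may assume that $u$ is real. Put $u_0:=u$ and
\[
u_{j+1}:=y^{-2j}\partial_z(y^{2j}u_j)=(\partial_z-ij/y)\,u_j.
\]
Then $u_j$ transforms with weight $2j$, and induction on $j$ gives
\begin{equation}\label{lowering}
4y^2\,\partial_{\bar z}u_{j+1}=\bigl(m(m+1)-j(j+1)\bigr)u_j.
\end{equation}
In particular, $f:=u_{m+1}$ is holomorphic of weight $2m+2$. The function $F:=y^{2m}\overline{u_m}$ has weight $-2m$ and satisfies $\partial_{\bar z}F=y^{2m}\bar f$. So the form $\omega:=Ff\,dz$ is $\Gamma$-invariant, and
\begin{equation}\label{domega}
d\omega=2i\,y^{2m}|f|^2\,dx\wedge dy.
\end{equation}

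We claim that $\omega$ extends smoothly to the free boundary and is real along it. Near a free boundary point, $y^{m+j}u_j$ extends real-analytically across the real axis, by induction on $j$. Thus $F$ and $y^{2m+1}f$ extend. The expansion of $f$ in powers of $y$ cannot begin with a term $c(x)y^{-k}$, $k\geq1$, $c\neq0$, for then $\partial_{\bar z}f$ would begin with $-\frac{ik}2c(x)y^{-k-1}$. So $f$ extends as well. The involution $h^*(z):=\overline{h(\bar z)}$ commutes with $\partial_z-ij/y$, and evenness means that $u^*=(-1)^mu$. Hence $F^*=(-1)^mF$ and $f^*=(-1)^mf$. The product $Ff$ is therefore real on the real axis, as claimed.

In a cusp, $u$ is a multiple of $y^{-m}$ up to exponentially small terms. There $F=O(1)$ and $f=O(y^{-2m-1})$, so the integrals of $\omega$ over high horocycles tend to zero. By Stokes' theorem, $\int_Md\omega$ is real. By \eqref{domega} it is purely imaginary, and we conclude that $f=0$.

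If $m=0$, this says that $\partial_zu=0$, so $u$ is constant. Let $m\geq1$. Then $F$ is holomorphic. Applying \eqref{lowering} $m$ times and conjugating, we get $u=c\,(y^2\partial_z)^m(y^{-2m}F)$ with a constant $c\neq0$. By Bol's identity,
\[
0=f=c\,y^{-2m-2}(y^2\partial_z)^{2m+1}(y^{-2m}F)=c\,F^{(2m+1)}.
\]
So $F$ is a polynomial, and it defines a $\Gamma$-invariant binary form of degree $2m$. If $F\neq0$, the roots of this form are a finite non-empty $\Gamma$-invariant subset of $\mathbb P^1(\CC)$. This is impossible because $\Gamma$ is non-elementary. Hence $F=0$ and $u=0$.
\end{proof}

\begin{corollary}\label{invertible}
If $\Gamma$ has cusps, then $\det\Phi(s)$ does not vanish identically.
\end{corollary}

\begin{proof}
Otherwise $\Phi(s)v(s)=0$ for a non-zero vector $v(s)$ of meromorphic functions. By \eqref{ctE}, the function $\sum_kv_k(s)\Epar_k(z,s)$ has the constant terms $v_k(s)y^s$, so it is not identically zero. By Lemma \ref{ends}, its leading Laurent coefficient at $s=-1$ satisfies the hypotheses of Proposition \ref{unique} with $m=1$. Hence that coefficient vanishes, a contradiction.
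\end{proof}

Thus $J_s$ is well defined by \eqref{defJ}, and we set
\[
N_s(z,w):=G_s(z,w)-J_s(z,w).
\]
This function is symmetric in $z$ and $w$, is real for real $s$, and satisfies \eqref{delta}. By \eqref{ctG} and \eqref{ctE}, the terms in $y^{1-s}$ cancel, so its constant term in each cusp is a multiple of $y^s$.

\begin{proposition}\label{Nm}
For every integer $m\geq1$, the function $N_s(z,w)$ is holomorphic at $s=-m$. Its value $\cN_m(z,w):=2\pi N_{-m}(z,w)$ is the only $\Gamma$-invariant solution of
\[
\bigl(\Lap+m(m+1)\bigr)\cN_m(\cdot,w)=2\pi\sum_{\gamma\in\Gamma}\delta_{\gamma w}
\]
which is bounded in the cusps and for which $y^m\cN_m$ is even. If $\Gamma$ is cofinite, then $\cN_m=2\pi G_{m+1}$.
\end{proposition}

\begin{proof}
Suppose that there is a pole. By \eqref{delta}, its leading coefficient solves the homogeneous equation on all of $\HH$, so it is smooth. By Lemma \ref{ends} and Proposition \ref{unique} it vanishes, which is absurd. The same two results give the properties of $\cN_m$ and its uniqueness. For cofinite $\Gamma$, the function $2\pi G_{m+1}$ has these properties.
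\end{proof}

\begin{proposition}\label{N0}
At $s=0$ we have $N_s(z,w)=A/s+B(z,w)+O(s)$ with $A=1/(2\pi\chi)$. As a function of $z$, the coefficient $B$ has the following properties.
\begin{itemize}
\item[(i)] It satisfies $\Lap B=A+\sum_\gamma\delta_{\gamma w}$.
\item[(ii)] The function $B-A\log y$ is even, and $B(\sigma_kz,w)-A\log y$ has a finite limit as $y\to\infty$.
\item[(iii)] As $R\to\infty$, the expression $\int_{M_R}B\,d\mu-\int_{\partial M_R}(B+A)\,ds_{\mathrm{hyp}}$ tends to $-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p\geq1$ be minimal such that $s^pN_s$ is holomorphic at $0$. As before, the value of $s^pN_s$ at $0$ satisfies the hypotheses of Proposition \ref{unique}, now with $m=0$. It is therefore a constant $A$, and $A\neq0$ if $p>1$.

Let $s$ run over a small circle around $0$. In a funnel, Lemma \ref{ends} and \eqref{fermi} show that $N_s$ is $\cosh(r)^{-s}$ times an analytic function of $t$ and $\cosh(r)^{-2}$. Hence
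\[
\partial_rN_s=-sN_s+O\bigl(e^{-(2+\Re(s))r}\bigr).
\]
In a cusp, $N_s$ is integrable, and its flux through the horocycle of height $y$ is $O(y^{\Re(s)-1})$. For large $R$, Green's formula and \eqref{delta} thus give
\[
s(s-1)\int_{M_R}N_s\,d\mu-\int_{\partial M_R}\partial_rN_s\,ds_{\mathrm{hyp}}=1.
\]
Since $\length(\partial M_R)=O(e^R)$, we obtain, uniformly on the circle,
\begin{equation}\label{green}
\lim_{R\to\infty}\Bigl((s-1)\int_{M_R}N_s\,d\mu+\int_{\partial M_R}N_s\,ds_{\mathrm{hyp}}\Bigr)=\frac1s.
\end{equation}
We may therefore compare Laurent coefficients. By \eqref{GB}, the coefficient of $s^{-p}$ on the left is $2\pi\chi A$. As $\chi\neq0$, this forces $p=1$ and $A=1/(2\pi\chi)$.

The coefficient of $s^0$ in \eqref{green} shows that $A\vol(M_R)-\int_{M_R}B\,d\mu+\int_{\partial M_R}B\,ds_{\mathrm{hyp}}$ tends to $0$. With \eqref{GB} this gives (iii). Assertion (i) is the coefficient of $s^0$ in \eqref{delta}. Finally, $B-A\log y$ is the coefficient of $s^0$ in $y^{-s}N_s$. So (ii) follows from Lemma \ref{ends}, the shape of the constant terms of $N_s$, and Cauchy's formula.
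\end{proof}

\section{Kronecker limit type formulas}

We can now prove the main results. Recall that $C=-1/\chi$.

\begin{theorem}\label{thm0}
Let $\Gamma$ be a non-elementary finitely generated Fuchsian group, and let $z\notin\Gamma w$. At $s=0$ we have
\[
\Eell(z,w,s)-a_0(s)J_s(z,w)=-C-\log\bigl(|H_w(z)|\Im(z)^C\Im(w)^C\bigr)\cdot s+O(s^2),
\]
where $H_w$ is a holomorphic function on $\HH$ with the following properties.
\begin{itemize}
\item[(a)] Its zeros are the points of $\Gamma w$, each of order $n_w$. For $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma$ we have $H_w(\gamma z)=\varepsilon_w(\gamma)(cz+d)^{2C}H_w(z)$, with a constant $\varepsilon_w(\gamma)$ of modulus $1$.
\item[(b)] In each cusp, $|H_w(\sigma_kz)|\,|\sigma_k'(z)|^C$ has a finite non-zero limit as $y\to\infty$.
\item[(c)] It extends holomorphically across each interval of the free boundary, on which it is non-zero and has constant argument.
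\item[(d)] The function $\cK$ defined by \eqref{defK} satisfies
\[
\lim_{R\to\infty}\Bigl(\int_{M_R}\cK(z,w)\,d\mu(z)-\int_{\partial M_R}\bigl(\cK(z,w)-C\bigr)\,ds_{\mathrm{hyp}}(z)\Bigr)=2\pi(\log2-1).
\]
\end{itemize}
Properties \emph{(a)} to \emph{(c)} determine $H_w$ up to a constant factor, and \emph{(d)} determines the modulus of this factor. Moreover, $|H_w(z)|=|H_z(w)|$.
\end{theorem}

\begin{proof}
By Lemma \ref{expansion}, the left-hand side equals $a_0(s)N_s(z,w)+O(s^2)$. By \eqref{a0} and Proposition \ref{N0},
\begin{equation}\label{a0N}
a_0(s)N_s(z,w)=-C+\cK(z,w)\cdot s+O(s^2),\qquad\cK:=2\pi B+C\log2.
\end{equation}
The function $\cK$ is real, symmetric and $\Gamma$-invariant. Put
\[
h(z):=-\cK(z,w)-C\log y-C\log\Im(w).
\]
We have $\Lap\log y=1$ and $2\pi A=-C$. So, by Proposition \ref{N0}(i), $h$ is harmonic away from $\Gamma w$, and $h-n_w\log|z-\gamma w|$ is harmonic near $\gamma w$. The periods of the conjugate differential of $h$ therefore lie in $2\pi\ZZ$. Hence $h=\log|H_w|$ for a holomorphic function $H_w$ with the stated zeros, and $\cK$ has the form \eqref{defK}.

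The invariance of $\cK$ shows that the holomorphic function $H_w(\gamma z)(cz+d)^{-2C}/H_w(z)$ has modulus $1$. It is thus constant, which proves (a). The symmetry of $\cK$ gives $|H_w(z)|=|H_z(w)|$. Proposition \ref{N0}(ii) gives (b) and shows that $h$ is even. So $h$ extends harmonically across the free boundary, with $\partial_yh=0$ there, and (c) follows from the Cauchy--Riemann equations. Property (d) follows from Proposition \ref{N0}(iii) and \eqref{GB}.

Suppose that $\tilde H$ also satisfies (a) to (c). Then $\log|\tilde H/H_w|$ is invariant, harmonic and bounded in the cusps, and it is even by Schwarz reflection. By Proposition \ref{unique} it is constant. Adding a constant $c$ to $\cK$ changes the limit in (d) by $-2\pi\chi c$, so (d) fixes this constant.
\end{proof}

\begin{remark}
For cofinite $\Gamma$ we have $C=2\pi/\vol(M)$, and the functional equation reads $\Phi(s)^{-1}\Epar(w,s)=\Epar(w,1-s)$. By \eqref{a0}, the term $a_0(s)J_s$ is then exactly the one subtracted in \eqref{old}.
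\end{remark}

For $0\leq l\leq n$ we define the rational numbers
\[
b_{n,l}:=(-1)^{n-l}\binom nl\frac{(4l+1)\,n!}{2\,(l+\frac12)_{n+1}},\qquad h_n:=\sum_{k=1}^n\frac1{k(2k+1)}.
\]

\begin{theorem}\label{thmn}
Let $\Gamma$ be a non-elementary finitely generated Fuchsian group, and let $z\notin\Gamma w$. For every integer $n\geq0$, the expansion \eqref{new} holds at $s=-2n$, with $H_w$ as in Theorem \ref{thm0} and $\cN_{m}$ as in Proposition \ref{Nm}. In particular, if $\Gamma$ has no cusps, then $\Eell(z,w,s)$ is holomorphic at $s=-2n$, and
\[
\Eell(z,w,-2n)=\frac{(-1)^n\,n!}{(\frac32)_n\,\chi}.
\]
\end{theorem}

\begin{proof}
Write $s=-2n+\epsilon$. By Lemma \ref{expansion}, the left-hand side of \eqref{new} equals
\[
\sum_{l=0}^na_{n-l}(-2n+\epsilon)\,N_{-2l+\epsilon}(z,w)+O(\epsilon^2).
\]
Let $l\geq1$. We insert into \eqref{defa} the formulas
\[
\frac1{\Gamma(-n+\frac\epsilon2)}=\frac{(-1)^nn!}2\,\epsilon+O(\epsilon^2),\qquad
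\frac{(-n)_{n-l}}{(n-l)!}=(-1)^{n-l}\binom nl,\qquad
\frac{\Gamma(-n-l-\frac12)}{\Gamma(\frac12-l)}=\frac{(-1)^{n+1}}{(l+\frac12)_{n+1}}.
\]
This gives $a_{n-l}(-2n+\epsilon)=2\pi b_{n,l}\,\epsilon+O(\epsilon^2)$. By Proposition \ref{Nm}, the $l$-th term is therefore $b_{n,l}\,\cN_{2l}\,\epsilon+O(\epsilon^2)$.

For $l=0$, formula \eqref{defa} yields
\[
\frac{a_n(-2n+\epsilon)}{a_0(\epsilon)}=\frac{(-1)^n\,(1-\frac\epsilon2)_n^2}{n!\,(\frac32-\epsilon)_n}=b_{n,0}\bigl(1-h_n\epsilon+O(\epsilon^2)\bigr).
\]
By \eqref{a0N}, this term equals $b_{n,0}\bigl(-C+(\cK+h_nC)\epsilon\bigr)+O(\epsilon^2)$. Summing over $l$ proves the theorem.
\end{proof}

\section{The Hecke groups and the full modular group}

For $\PSL_2(\ZZ)$, the form $H_i$ is a multiple of $E_6^2$ by \cite[Section 6]{vP}. We first give an analogue in infinite volume. Let $\Gamma$ be generated by $z\mapsto z+\lambda$ and $z\mapsto-1/z$, where $\lambda>2$. Then $M$ has one cusp, one funnel and one elliptic point, and $\chi=-1/2$. Put
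\[
E_{2,\lambda}(z):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(cz+d)^{-2}.
\]

\begin{corollary}
There is a constant $\kappa_\lambda>0$ such that, for $z\notin\Gamma i$,
\[
\Eell(z,i,s)-a_0(s)J_s(z,i)=-2-2\log\bigl(\kappa_\lambda\,|E_{2,\lambda}(z)|\Im(z)\bigr)\cdot s+O(s^2).
\]
\end{corollary}

\begin{proof}
The images of a short interval of the free boundary under $\Gamma_\infty\backslash\Gamma$ are disjoint in $\RR/\lambda\ZZ$. So the series converges at almost every point of that interval. The points $-d/c$ lie in the limit set, and hence the series converges normally on the domain of discontinuity $\Omega\subset\CC$. It is positive on the free boundary and tends to $1$ as $y\to\pm\infty$.

The surface $\Gamma\backslash\Omega$ is a sphere with two punctures. On it, $E_{2,\lambda}(z)\,dz$ is a holomorphic differential with simple poles at the punctures, so it has no zeros. Thus the zeros of $E_{2,\lambda}$ in $\HH$ are the ramification points $\Gamma i$, and they are simple. Consequently $E_{2,\lambda}^2$ satisfies (a) to (c) of Theorem \ref{thm0}, with $C=2$ and $n_i=2$.
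\end{proof}

For the full modular group, the first few of the new limit functions have an arithmetic property in common with the one at $s=0$.

\begin{corollary}
Let $\Gamma=\PSL_2(\ZZ)$ and $z\notin\Gamma w$. The function $\Eell(z,w,s)-\sum_{k=0}^{n-1}a_k(s)J_{s+2k}(z,w)$ vanishes at $s=-2n$, and its derivative there is
\[
-b_{n,0}\log|j(z)-j(w)|+2\pi\sum_{l=1}^nb_{n,l}\,G_{2l+1}(z,w).
\]
If $n\leq3$ and $z$, $w$ are CM points, this number is the logarithm of a positive algebraic number.
\end{corollary}

\begin{proof}
It is known that $\Eell(z,w,s)=-\log|j(z)-j(w)|\cdot s+O(s^2)$; see \cite[Section 1]{PSV}. By Lemma \ref{expansion}, $a_0(s)G_s$ has the same expansion. The formula now follows as in Theorem \ref{thmn}, with $G_\epsilon$ in place of $N_\epsilon$ in the term $l=0$.

Suppose that there is a weakly holomorphic modular form $q^{-1}+O(1)$ of weight $-2r<0$ with rational coefficients. By the Gross--Zagier conjecture, proved by Bruinier, Li and Yang \cite{BLY}, at CM points of discriminants $d_1$, $d_2$ we have $-4\pi G_{r+1}(z,w)=|d_1d_2|^{-r/2}\log|\alpha|$ with $\alpha$ algebraic. For $r=2,4,6$ we can use the forms $E_4^2/\Delta$, $E_4/\Delta$ and $1/\Delta$. As $j(z)$ and $j(w)$ are algebraic, the last assertion follows.
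\end{proof}

\section{Infinitely generated groups}

In this section we prove a converse to Corollary \ref{continuation}. The model is the Fatou--Hurwitz--P\'olya theorem \cite{HP}, by which a suitable change of signs makes a power series non-continuable. In our setting the signs cannot be changed one at a time, because they have to form a character.

\begin{definition}
A holomorphic function on $\Re(s)>1$ \emph{crosses the imaginary axis} if it extends meromorphically to $\{\Re(s)>0\}\cup D$, for some open disc $D$ centred on the imaginary axis.
\end{definition}

It suffices to consider countably many discs $D$, all of radius less than $1$. By Lemma \ref{expansion} with $n=0$, the series $\Eell(z,w,s)$ crosses the imaginary axis if and only if $G_s(z,w)$ does.

\begin{lemma}\label{potential}
For each such disc $D$ there are $\kappa>0$ and a bounded domain $U\ni2$ with the following properties. The closure of $U$ lies in $\{\Re(s)>0\}\cup D$, and $U\cap\{\Re(s)>1\}$ is connected. If $\lambda\geq0$ and $f$ is holomorphic on $U$ with $|f(s)|\leq e^{-\lambda\max(\Re(s)-2,0)}$, then $|f(2)|\leq e^{-(2+\kappa)\lambda}$.
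\end{lemma}

\begin{proof}
Let $D'$ be the disc concentric with $D$ of half the radius. For large $T$ put
\[
U_T:=\bigl(\{\Re(s)>1/T\}\cup D'\bigr)\cap\{|s|<T\}.
\]
Let $v_T$ be the harmonic function on $U_T$ with boundary values $\min(\Re(s),2)$, and consider harmonic measure at the point $2$. The measure of the arc $|s|=T$ tends to $0$, since $U_T\subset\{\Re(s)>-1\}$. On the rest of the boundary, $v_T\leq1/T$. On a fixed closed arc of $\partial D'$ in the open left half-plane, $v_T$ is at most a negative constant, and the measure of this arc is positive and increases with $T$. Hence $\kappa:=-v_T(2)$ is positive for some $T$, and we take $U=U_T$.

The subharmonic function $\log|f(s)|+\lambda(\Re(s)-v_T(s))$ has non-positive upper limits on $\partial U$. It is therefore non-positive at $s=2$.
\end{proof}

Let $\cP$ be the compact space of all subsets of $\{1,2,\dots\}$, with the product topology. Fix $o\in\HH$. Suppose that subgroups $\Gamma^I$ $(I\in\cP)$ of a Fuchsian group $\Gamma$ are given, such that for each $\gamma\in\Gamma$ the condition $\gamma\in\Gamma^I$ depends on only finitely many coordinates of $I$. We write $G_s^I$ for the Green's function of $\Gamma^I$. For fixed $I$ and $j\notin I$, we put
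\[
\lambda_j:=\min\bigl\{\dist(o,\gamma o)\bigm|\gamma\text{ lies in exactly one of }\Gamma^I\text{ and }\Gamma^{I\cup\{j\}}\bigr\}.
\]
In our applications these two groups are distinct, so $\lambda_j$ is finite. The hypothesis implies that $\lambda_j\to\infty$.

\begin{lemma}\label{baire}
Let $Y$ be the set $\{(z,w)\mid z\notin\Gamma w\}$, or a single point of it. Suppose that $G_s^I(z,w)$ crosses the imaginary axis for a non-meagre set of $(I,z,w)\in\cP\times Y$. Then there are a finite set $I$, a non-empty open set $V\subset Y$, and $\kappa>0$ such that, for each $(z,w)\in V$,
\begin{equation}\label{small}
G_2^I(z,w)-G_2^{I\cup\{j\}}(z,w)=O\bigl(e^{-(2+\kappa)\lambda_j}\bigr)\qquad(j\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$, $U$, $\kappa$ be as in Lemma \ref{potential}, and let $N\geq1$ be an integer. Consider polynomials $q$ with $q(2)=1$ whose degree and coefficients are bounded by $N$. Let $Z(D,N)$ be the set of those $(I,z,w)$ for which, with some such $q$, the function $q(s)G_s^I(z,w)$ extends holomorphically to $U$ and is bounded there by $N$.

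For $\Re(s)>1$, the function $G_s^I(z,w)$ is continuous in $(I,z,w)$ by dominated convergence. So $Z(D,N)$ is closed, by Montel's theorem. These countably many sets contain every triple for which $G_s^I(z,w)$ crosses the imaginary axis. Hence one of them has non-empty interior. It then contains $\{I\}\times V$ and $\{I\cup\{j\}\}\times V$ for some finite $I$, some non-empty open $V$, and all large $j$.

Fix $(z,w)\in V$, and let $q$ and $q_j$ be the polynomials belonging to $I$ and $I\cup\{j\}$. The functions
\[
f_j(s):=q(s)q_j(s)\bigl(G_s^I(z,w)-G_s^{I\cup\{j\}}(z,w)\bigr)
\]
are holomorphic and uniformly bounded on $U$. For $s\in U$ with $\Re(s)\geq2$, formula \eqref{defg} gives
\[
|f_j(s)|\ll e^{-\lambda_j(\Re(s)-2)}\sum_{\gamma\in\Gamma}e^{-2\dist(o,\gamma o)}.
\]
Now \eqref{small} follows from Lemma \ref{potential}.
\end{proof}

\begin{theorem}\label{thminf}
Let $\Gamma$ be an infinitely generated Fuchsian group.
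\begin{itemize}
\item[(a)] For each pair $(z,w)$ with $z\notin\Gamma w$, there is a free factor of $\Gamma$ whose elliptic Eisenstein series at $(z,w)$ does not cross the imaginary axis.
\item[(b)] If $\Gamma$ is torsion-free, it has uncountably many subgroups of index two whose elliptic Eisenstein series crosses the imaginary axis for at most a meagre set of pairs $(z,w)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A Fuchsian group with non-compact quotient is a free product of cyclic groups \cite{MH}. So $\Gamma$ is the free product of non-trivial cyclic groups $\langle\gamma_j\rangle$, $j\geq1$. Let $\Gamma^I$ be generated by the $\gamma_j$ with $j\in I$. Since $\Gamma^I\subsetneq\Gamma^{I\cup\{j\}}$ and $g_2>0$, we have
\[
G_2^{I\cup\{j\}}(z,w)-G_2^I(z,w)\gg e^{-2\lambda_j}.
\]
This is incompatible with \eqref{small}. Hence the series of $\Gamma^I$ at $(z,w)$ crosses the imaginary axis only for a meagre set of $I$, and Baire's theorem proves (a).

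(b) In the first step we construct the subgroups. The surface $M$ has infinite genus or infinitely many ends (see \cite{Ric} for the topology used here). We choose a locally finite family of disjoint closed connected subsurfaces $S_1,S_2,\dots$ with compact boundaries, and a curve $c_j$ in the interior of each $S_j$, as follows.

If the genus is infinite, let $S_j$ be a one-holed torus and $c_j$ a non-separating simple closed curve in it. Otherwise take a non-isolated end, and a basis of closed neighbourhoods $W_1\supset W_2\supset\cdots$ of it, each bounded by one simple closed curve and contained in the interior of the previous one. After passing to a subsequence, the closure $S_j$ of $W_{2j}\setminus W_{2j+1}$ has at least two ends. Let $c_j$ be a properly embedded line joining two of them.

Intersection with $c_j$ modulo $2$ defines a character $\psi_j:\Gamma\to\{\pm1\}$, which is non-trivial on some loop in $S_j$. A loop meets only finitely many $S_j$, so $\psi_I:=\prod_{j\in I}\psi_j$ is defined for all $I\in\cP$. The groups $\Gamma^I:=\ker\psi_I$ are pairwise distinct, have index two for $I\neq\emptyset$, and form a family as above.

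By the Kuratowski--Ulam theorem, it suffices to show that $G_s^I(z,w)$ crosses the imaginary axis only for a meagre set of triples $(I,z,w)$. Assume the contrary, and let $I$ and $V$ be given by Lemma \ref{baire}.

In the second step we extend the estimate \eqref{small} from $V$ to all of $\HH\times\HH$. For $j\notin I$ put
\[
F_j(z,w):=\sum_{\psi_j(\gamma)=-1}\psi_I(\gamma)\,g_2(z,\gamma w),\qquad m_j:=\sum_{\psi_j(\gamma)=-1}e^{-2\dist(o,\gamma o)},
\]
and let $F_j^+$ be the first sum without the factor $\psi_I(\gamma)$. Then $F_j=G_2^I-G_2^{I\cup\{j\}}$ and $m_j\geq e^{-2\lambda_j}$. On each compact subset of $\HH\times\HH$ we have $|F_j|\leq F_j^+\asymp m_j$ for large $j$, and $F_j$ is annihilated by $\Lap+2$ in each variable. By elliptic estimates, every subsequence of $F_j/m_j$ has a further subsequence converging locally uniformly to a real-analytic function. By \eqref{small}, this limit vanishes on $V$, hence everywhere. Thus
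\begin{equation}\label{cancel}
F_j=o(m_j)\quad\text{locally uniformly on }\HH\times\HH.
\end{equation}

In the third step we show that the signs $\psi_I(\gamma)$ cannot produce such cancellation. For a finite set $E$, let $P_E$ be the self-adjoint operator $\Lap+2$ on the flat real line bundle with holonomy $\psi_E$. We regard its sections as functions on $M$ which change sign across the curves $c_k$, $k\in E$. Then all the $P_E$ act in $L^2(M)$, and away from the curves they are given by one differential expression $P$.

The kernel of $P_E^{-1}$ is $\pm\sum_\gamma\psi_E(\gamma)g_2(z,\gamma w)$. The sign is the parity of the number of times that a path from $z$ to $w$ in $\HH$ crosses lifts of the $c_k$, $k\in E$. Lift a given compact subset of $M$ into a fixed ball in $\HH$. For large $j$, no lift of $c_j$ meets this ball. On the compact set, the kernel of $P_\emptyset^{-1}-P_{\{j\}}^{-1}$ is then $2F_j^+$, and the kernel of $P_I^{-1}-P_{I\cup\{j\}}^{-1}$ is $\pm2F_j$.

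Fix a non-zero function $\phi\geq0$ in $C_c^\infty(M)$, and put $u:=P_\emptyset^{-1}\phi$ and $v_j:=P_{\{j\}}^{-1}\phi$. With the notation $[u,v]:=\langle u,Pv\rangle-\langle Pu,v\rangle$, we have
\begin{equation}\label{lower}
[u,v_j]=\bigl\langle(P_\emptyset^{-1}-P_{\{j\}}^{-1})\phi,\phi\bigr\rangle\gg m_j.
\end{equation}
The set $I$ is finite and each $\partial S_k$ is compact. So there is a smooth function $\eta:M\to[0,1]$, with $d\eta$ compactly supported, which vanishes near the curves $c_k$ $(k\in I)$ and equals $1$ outside $\bigcup_{k\in I}S_k$. As $1-\eta$ vanishes near $c_j$, the functions $(1-\eta)u$ and $(1-\eta)v_j$ lie in the domains of both $P_\emptyset$ and $P_{\{j\}}$. By self-adjointness,
\[
[(1-\eta)u,v_j]=0,\qquad[\eta u,(1-\eta)v_j]=0.
\]
On the other hand, $\eta u$ lies in the domain of $P_I$, and $\eta v_j$ lies in that of $P_{I\cup\{j\}}$. With $\phi':=P(\eta u)$ and $\phi'_j:=P(\eta v_j)$ we obtain
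\[
[u,v_j]=[\eta u,\eta v_j]=\bigl\langle(P_I^{-1}-P_{I\cup\{j\}}^{-1})\phi',\phi'_j\bigr\rangle.
\]
The functions $\phi'$ and $\phi'_j$ are supported in the fixed compact set $\operatorname{supp}\phi\cup\operatorname{supp}d\eta$. They are bounded in $L^2(M)$ uniformly in $j$, because $\|dv_j\|^2+2\|v_j\|^2=\langle\phi,v_j\rangle$. By \eqref{cancel}, it follows that $[u,v_j]=o(m_j)$. This contradicts \eqref{lower} and proves (b).
\end{proof}

\begin{corollary}\label{iff}
For a Fuchsian group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(i)] The group $\Gamma$ is finitely generated.
\item[(ii)] All elliptic Eisenstein series of all free factors of $\Gamma$ extend meromorphically to $\CC$.
\item[(iii)] All elliptic Eisenstein series of all free factors of $\Gamma$ cross the imaginary axis.
\end{itemize}
If $\Gamma$ has a torsion-free subgroup of finite index, the same equivalence holds with subgroups of finite index in place of free factors.
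\end{corollary}

\begin{proof}
Free factors and finite index subgroups of a finitely generated group are finitely generated. So (i) implies (ii) by Corollary \ref{continuation}, and (ii) clearly implies (iii). If (i) fails, apply Theorem \ref{thminf}(a) to $\Gamma$, or Theorem \ref{thminf}(b) to a torsion-free subgroup of finite index.
\end{proof}

\begin{remark}
Theorem \ref{thminf} makes no assertion about the series of $\Gamma$ itself. We also have not proved the finite index version of Corollary \ref{iff} for groups without a torsion-free subgroup of finite index.
\end{remark}

Finally, we show that the imaginary axis can be the exact boundary of continuation.

\begin{proposition}
Let $z\neq w$ have imaginary parts greater than $1$. There is a Fuchsian group for which $\Eell(z,w,s)$ extends meromorphically to $\Re(s)>0$ and has the imaginary axis as its natural boundary.
\end{proposition}

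\begin{proof}
For $k\geq1$, let $\gamma_k(a):=k-16^{-k}/(a-k)$, and let $D_k$ be the disc $|a-k|<1/3$. The involution $\gamma_k$ maps the exterior of $D_k$ into a compact subset of $D_k$. So the $\gamma_k$ generate a Fuchsian group, which is the free product of the $\langle\gamma_k\rangle$. By the proof of Theorem \ref{thminf}(a), it suffices to continue the series of every $\Gamma^I=\langle\gamma_k\mid k\in I\rangle$ to $\Re(s)>0$.

Put $t_k(a,b):=16^{-k}(a-k)^{-1}(b-k)^{-1}$, so that $\Im(\gamma_k\zeta)=t_k(\zeta,\bar\zeta)\Im(\zeta)$. On $D_j\times D_j$ with $j\neq k$, we have $\Re(t_k)>0$ and $|t_k|\leq\frac94\,16^{-k}$. On the Banach space of bounded holomorphic functions on $\bigcup_jD_j\times D_j$, define
\[
(L_sf)(a,b):=\sum_{k\in I,\ k\neq j}t_k(a,b)^s\,f(\gamma_ka,\gamma_kb)\qquad(a,b\in D_j).
\]
Each summand is a compact operator by Montel's theorem. So $L_s$ is a holomorphic family of compact operators for $\Re(s)>0$, and $\|L_s\|<1$ for real $s\geq1$. By the analytic Fredholm theorem, $(1-L_s)^{-1}$ is meromorphic for $\Re(s)>0$.

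The polynomial $Q(a):=(a-z)(a-\bar z)$ has real part at least $8/9$ on each $D_j$. Hence $f_s(a,b):=Q(a)^{-s/2}Q(b)^{-s/2}$ is a holomorphic family in our Banach space for $\Re(s)>0$. We have $\sinh(\dist(z,\zeta))=|Q(\zeta)|/(2y\Im(\zeta))$. Summing over reduced words, we find for real $s>1$ that
\[
\Eell(z,w,s)=\sinh\bigl(\dist(z,w)\bigr)^{-s}+\bigl(2y\Im(w)\bigr)^s\sum_{k\in I}t_k(w,\bar w)^s\,\bigl((1-L_s)^{-1}f_s\bigr)(\gamma_kw,\gamma_k\bar w).
\]
The right-hand side is meromorphic for $\Re(s)>0$, as required.
\end{proof}

\end{document}
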